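\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Sh}{\widehat{\mathscr{S}}^c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Coend}{\mathrm{Coend}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Uh}{\widehat{\mathfrak{U}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Pairings, absolute algebras, and duality squares}
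\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The duality square of V. Roca i Lucio relates the classical and the complete bar-cobar adjunctions of a curved twisting morphism. We prove it, in full generality, by linear algebra. A single construction gives both duality adjunctions, and the square commutes because two Maurer--Cartan equations are transposes of each other. We also give direct proofs, without Koszul duality, of the two other theorems announced with it: the homotopical duality between algebras and coalgebras of finite type, and the fact that a complete absolute Lie algebra is determined by its enveloping algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider an associative algebra $A$ and a coassociative coalgebra $V$. A morphism of algebras $A\to V^*$ is a bilinear form such that
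\[
\la \Delta v, a\otimes b\ra=\la v,ab\ra .
\]
This formula can also be read as a condition on the transposed map $V\to A^*$. It says that the map is a morphism of coalgebras into the largest subspace of $A^*$ on which the transposed product is a coproduct. That subspace is the dual coalgebra of M. Sweedler \cite{Sw}, and the two readings of the formula are his adjunction.

\medskip

Now let $\alpha:\CC\to\PP$ be a curved twisting morphism from a conilpotent curved cooperad to a dg operad. It gives a bar-cobar adjunction between $\CC$-coalgebras and $\PP$-algebras. By work of B. Le Grignou and D. Lejay \cite{LGL}, it also gives a complete bar-cobar adjunction between $\PP$-coalgebras and complete $\CC$-algebras. V. Roca i Lucio \cite{RiL} calls $\CC$-algebras \emph{absolute algebras}, and showed that linear duality intertwines the two adjunctions. We show that this too comes from reading a bilinear form from both sides.

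\medskip

\textbf{Main results.} Our first aim is a simpler proof of the main theorem of \cite{RiL}. We then treat the two other theorems of its introduction. The three statements are due to Roca i Lucio, and none of the results of \cite{RiL} is used in the proofs.

\begin{theoremintro}[Duality square, Theorem \ref{thm:square}]\label{intro:1}
The two linear duality functors below have adjoints $(-)^\circ$ and $(-)^\vee$. In the resulting square of adjunctions
\[
\begin{tikzcd}[column sep=5pc,row sep=3.5pc]
(\mathsf{dg}~\PP\text{-}\mathsf{alg})^{\mathsf{op}}
 \arrow[r,shift left=1ex,"\mathrm{B}_\alpha^{\mathsf{op}}"]
 \arrow[d,shift left=1ex,"(-)^\circ"]
&(\mathsf{curv}~\CC\text{-}\mathsf{coalg})^{\mathsf{op}}
 \arrow[l,shift left=1ex,"\Omega_\alpha^{\mathsf{op}}"]
 \arrow[d,shift left=1ex,"(-)^*"]\\
\mathsf{dg}~\PP\text{-}\mathsf{coalg}
 \arrow[r,shift left=1ex,"\widehat{\Omega}_\alpha"]
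 \arrow[u,shift left=1ex,"(-)^*"]
&\mathsf{curv}~\CC\text{-}\mathsf{alg}^{\mathsf{comp}}
 \arrow[l,shift left=1ex,"\widehat{\mathrm{B}}_\alpha"]
 \arrow[u,shift left=1ex,"(-)^\vee"]
\end{tikzcd}
\]
the two composite right adjoints agree: $(\Omega_\alpha D)^\circ\cong\widehat{\mathrm{B}}_\alpha(D^*)$, naturally in $D$.
\end{theoremintro}

In \cite{RiL}, each vertical adjoint is obtained from the adjoint lifting theorem, and is then embedded in the linear dual by means of split coequalizers. Curvature is checked separately. Finally, two coderivations are compared on the cofree $\PP$-coalgebra of M. Anel \cite{An}. Our proof, in Subsections \ref{sub:pairings} to \ref{sub:square}, needs no adjoint functor theorem, no comonadicity, no resolutions and no description of cofree coalgebras. Both adjoints are defined at once, as the largest coalgebra inside the linear dual, and the commutation is a two-line identity. This way of defining a dual coalgebra goes back to Sweedler and, for Lie algebras, to W. Michaelis \cite{Mi}. For associative algebras, M. Anel and A. Joyal \cite{AJ} already study Sweedler duals and bar-cobar constructions through the functors they represent. The square has also been extended to positive characteristic in \cite{LGR}.

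\begin{theoremintro}[Theorem \ref{thm:finite}]\label{intro:2}
Let $\PP$ be a cofibrant dg operad. After inverting quasi-isomorphisms, linear duality is an anti-equivalence of $\infty$-categories from dg $\PP$-coalgebras whose homology is degree-wise finite dimensional and bounded above (resp. below) to dg $\PP$-algebras whose homology is degree-wise finite dimensional and bounded below (resp. above). Its inverse is the derived functor of $(-)^\circ$.
\end{theoremintro}

The original proof uses the Quillen equivalence of \cite{LGL} and the homotopy transfer theorems for algebras and for coalgebras. We replace them by one lifting argument. Lifting a cofibrant operad to the endomorphism operad of a diagram is a method of C. Rezk \cite{Re} and of C. Berger and I. Moerdijk \cite{BM}; here it is combined with the universal property of $(-)^\circ$. Related results are the $\infty$-categorical duality of \cite{BP}, the rectification theorem of \cite{PRY}, and the treatment of connected commutative algebras by minimal models in \cite{St}.

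\begin{theoremintro}[Theorem \ref{thm:lie}]\label{intro:3}
In characteristic zero, two complete graded absolute Lie algebras are isomorphic exactly when their universal enveloping absolute algebras are.
\end{theoremintro}

In \cite{RiL}, this is deduced from a theorem of R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra \cite{CPRW} on $\mathcal{C}_\infty$-coalgebras. We keep their idea of using the equivariant Poincar\'e--Birkhoff--Witt retraction order by order, an idea akin to R. Richardson's argument on orbits \cite{Ri}. We apply it directly to the logarithm of the given isomorphism, so that no differential graded object appears. Logarithms of unipotent automorphisms also occur in D. Tuzzolo's work on the modular isomorphism problem \cite{Tu}, and we claim no priority for this device. The dg and $\mathcal{L}_\infty$ variants of Theorem \ref{intro:3} in \cite[Section 5]{RiL} are not treated here.

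\subsection*{Conventions}
The field $\kk$ has characteristic zero, degrees are homological, and the Koszul sign rule applies. A \emph{pdg module} is a graded vector space with an endomorphism $d$ of degree $-1$. The graded space $\hom(X,Y)$ is a pdg module for $\partial f=df-(-1)^{|f|}fd$, and $X^*=\hom(X,\kk)$. No finiteness or arity condition is imposed on operads or cooperads.

\section{Recollections}

This section fixes the definitions that enter the statement of Theorem \ref{intro:1}.

\subsection{Algebras and coalgebras}
A pdg $\mathbb{S}$-module $M$ has a Schur functor and a dual Schur functor,
\[
\Sc(M)(Y)=\bigoplus_{n\geq0}M(n)\otimes_{\mathbb{S}_n}Y^{\otimes n},
\qquad
\Sh(M)(X)=\prod_{n\geq0}\hom_{\mathbb{S}_n}(M(n),X^{\otimes n}).
\]
A homogeneous map $f:M\to N$ acts by $\Sc(f)=f\otimes\id$ and by $\Sh(f)x=(-1)^{|f||x|}xf$. We identify $\Sc(M\circ N)$ with $\Sc(M)\Sc(N)$. There is also a natural map $\varphi:\Sh(M)\Sh(N)\to\Sh(M\circ N)$: if $z(m)=\sum x_1\otimes\dots\otimes x_k$, then
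\[
\varphi(z)(m;n_1,\dots,n_k)=\sum\pm\, x_1(n_1)\otimes\dots\otimes x_k(n_k).
\]

Let $(\PP,\gamma_\PP,\eta)$ be a dg operad. Let $(\CC,\Delta_\CC,\epsilon)$ be a conilpotent curved cooperad, with curvature $\Theta:\CC\to\mathcal{I}$ of degree $-2$.

\begin{definition}[The four structures]\label{def:four}
A \emph{dg $\PP$-algebra} $B$, a \emph{dg $\PP$-coalgebra} $C$, a \emph{curved $\CC$-algebra} $A$ and a \emph{curved $\CC$-coalgebra} $D$ are pdg modules with a structural map of degree zero, which commutes with $d$ and satisfies, respectively,
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{llll}
\gamma:\Sc(\PP)B\to B,&\gamma\,\Sc(\gamma_\PP)=\gamma\,\Sc(\PP)(\gamma),&\gamma\,\Sc(\eta)=\id,&d^2=0;\\
\Delta:C\to\Sh(\PP)C,&\Sh(\gamma_\PP)\Delta=\varphi\,\Sh(\PP)(\Delta)\Delta,&\Sh(\eta)\Delta=\id,&d^2=0;\\
\gamma:\Sh(\CC)A\to A,&\gamma\,\Sh(\Delta_\CC)\varphi=\gamma\,\Sh(\CC)(\gamma),&\gamma\,\Sh(\epsilon)=\id,&d^2=\gamma\,\Sh(\Theta);\\
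\Delta:D\to\Sc(\CC)D,&\Sc(\Delta_\CC)\Delta=\Sc(\CC)(\Delta)\Delta,&\Sc(\epsilon)\Delta=\id,&-d^2=\Sc(\Theta)\Delta.
\end{array}
\]
\end{definition}

Conilpotency means that the coradical filtration $\mathscr{R}_0\CC\subseteq\mathscr{R}_1\CC\subseteq\cdots$ exhausts $\CC$.

\begin{definition}[Completeness]
For a curved $\CC$-algebra $A$, let $\mathrm{W}_\omega A$ be the space of all $\gamma(x)$ such that $x\in\Sh(\CC)A$ vanishes on $\mathscr{R}_\omega\CC$. The algebra $A$ is \emph{complete} if $A\to\lim_\omega A/\mathrm{W}_\omega A$ is bijective.
\end{definition}

\subsection{The two bar-cobar adjunctions}
A curved twisting morphism $\alpha:\CC\to\PP$ has degree $-1$. It determines the two horizontal adjunctions of the square, which are the data of Theorem \ref{intro:1}. They are given by natural bijections
\begin{align}
\Hom(\Omega_\alpha D,B)&\cong\{\rho:D\to B\mid \partial\rho+\gamma\,\Sc(\alpha)(\rho)\,\Delta=0\}\cong\Hom(D,\mathrm{B}_\alpha B),\label{eq:tw}\\
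\Hom(\widehat\Omega_\alpha C,A)&\cong\{\lambda:C\to A\mid \partial\lambda+\gamma\,\Sh(\alpha)(\lambda)\,\Delta=0\}\cong\Hom(C,\widehat{\mathrm{B}}_\alpha A),\label{eq:ctw}
\end{align}
where $\rho$ and $\lambda$ are linear of degree zero and $A$ is complete. See \cite[Section 11.3]{LV} and \cite{HM,LG} for the first, and \cite{LGL} for the second. We use nothing else about $\alpha$ or about these four functors.

\section{Duality squares}

We first explain how structure passes across a bilinear form. This gives the two duality adjunctions and then the square. The last subsection proves Theorem \ref{intro:2}.

\subsection{Pairings}\label{sub:pairings}
A \emph{pairing} of pdg modules $X$ and $Y$ is a linear map $\la-,-\ra:X\otimes Y\to\kk$ of degree zero. We put $\la y,x\ra=(-1)^{|x||y|}\la x,y\ra$. A pairing is equivalent to each of its two \emph{transposes} $X\to Y^*$ and $Y\to X^*$. It is \emph{faithful on $X$} if $X\to Y^*$ is injective. Two maps $f,g$ of the same degree between paired modules are \emph{dual} if
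\[
\la fx,y\ra=(-1)^{|f||x|}\la x,gy\ra
\]
for all $x$ and $y$. A pairing is \emph{closed} if $d$ is dual to $-d$, that is, if either transpose commutes with $d$.

A pairing of $X$ and $Y$ induces one of $X^{\otimes n}$ and $Y^{\otimes n}$, factor by factor. It then induces one of $\Sh(M)X$ and $\Sc(M)Y$, by
\[
\la x,\,m\otimes y_1\otimes\dots\otimes y_n\ra=\la x(m),\,y_1\otimes\dots\otimes y_n\ra .
\]

\begin{lemma}\label{lem:pairing}
Induced pairings have the following properties.
\begin{enumerate}
\item For a map $f$ of $\mathbb{S}$-modules, $\Sh(f)$ is dual to $\Sc(f)$. The map $\varphi$ is dual to the identification $\Sc(M\circ N)=\Sc(M)\Sc(N)$. Dual maps of degree zero induce dual maps, and closed pairings induce closed pairings.
\item A pairing faithful on $X$ (resp. $Y$) induces one faithful on $\Sh(M)X$ (resp. $\Sc(M)Y$).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is read off the formula. For $\varphi$, let $z(m)=\sum x_1\otimes\dots\otimes x_k$ and let $\bar y_i$ be tensors in $Y$. Then both $z$ and $\varphi(z)$ take the value $\sum\pm\prod_i\la x_i(n_i),\bar y_i\ra$ on $m\otimes\bigotimes_i(n_i\otimes\bar y_i)$, with the Koszul sign.

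For (2), recall that faithfulness passes to tensor products over a field. This settles the case of $X$, since a non-zero $x$ has a non-zero value $x(m)$. For $Y$, take an element of $\Sc(M)Y$ with a non-zero component in arity $n$, and represent this component by an invariant tensor $\xi\in M(n)\otimes Y^{\otimes n}$. Some rank one map $M(n)\to X^{\otimes n}$ pairs non-trivially with $\xi$. Its average over $\mathbb{S}_n$ lies in $\Sh(M)X$ and has the same value on $\xi$.
\end{proof}

\subsection{Sweedler dual and topological dual}
We treat the two vertical sides of the square together. The words \emph{algebra} and \emph{coalgebra} refer either to the first two lines of Definition \ref{def:four} or to the last two. Accordingly, we put
\[
(T,K)=\big(\Sc(\PP),\Sh(\PP)\big)\qquad\text{or}\qquad(T,K)=\big(\Sh(\CC),\Sc(\CC)\big).
\]
In both cases, a pairing of $V$ and $A$ induces a pairing of $KV$ and $TA$.

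\begin{lemma}\label{lem:transfer}
Consider a closed pairing of pdg modules $V$ and $A$, and linear maps $\Delta:V\to KV$ and $\gamma:TA\to A$ of degree zero such that
\begin{equation}\label{eq:star}
\la\Delta v,t\ra=\la v,\gamma t\ra\qquad(v\in V,\ t\in TA).
\end{equation}
If $V$ is a coalgebra and the pairing is faithful on $A$, then $A$ is an algebra. If $A$ is an algebra and the pairing is faithful on $V$, then $V$ is a coalgebra.
\end{lemma}

\begin{proof}
By \eqref{eq:star} and Lemma \ref{lem:pairing}(1), each side of a coalgebra axiom in Definition \ref{def:four} is dual to the same side of the corresponding algebra axiom. For instance,
\[
\la K(\Delta)\Delta v,z\ra=\la\Delta v,T(\gamma)z\ra=\la v,\gamma\,T(\gamma)z\ra\qquad(z\in TTA).
\]
For the axioms involving $d$, closedness makes $\partial\Delta$ dual to $\partial\gamma$ and $-d^2$ dual to $d^2$. So an axiom that holds on one side holds on the other after pairing with any element. The algebra axioms are equalities in $A$. The coalgebra axioms are equalities in $V$, in $KV$, and in $\Sh(\PP\circ\PP)V$ or $\Sc(\CC\circ\CC)V$. Faithfulness and Lemma \ref{lem:pairing}(2) conclude.
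\end{proof}

For a coalgebra $V$ and the evaluation pairing, formula \eqref{eq:star} defines a map $\gamma:T(V^*)\to V^*$. By Lemma \ref{lem:transfer}, it makes $V^*$ an algebra. These are the two linear duality functors of the square.

Conversely, let $A$ be an algebra. For a pdg submodule $V\subseteq A^*$, Lemma \ref{lem:pairing}(2) identifies $KV$ with a subspace of $(TA)^*$, which grows with $V$. Call $V$ \emph{stable} if $\gamma^*(V)\subseteq KV$. Any sum of stable submodules is stable.

\begin{definition}[Dual coalgebra]
Let $A^\dagger$ be the largest stable submodule of $A^*$, with $\Delta=\gamma^*$. It is a coalgebra by Lemma \ref{lem:transfer}. We write it $A^\circ$ in the case of $\PP$ and $A^\vee$ in the case of $\CC$.
\end{definition}

\begin{proposition}\label{prop:adjunction}
For an algebra $A$ and a coalgebra $V$, transposition is a natural bijection
\[
\Hom_{\mathsf{alg}}(A,V^*)\cong\Hom_{\mathsf{coalg}}(V,A^\dagger).
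\]
\end{proposition}

\begin{proof}
Take a closed pairing, with transposes $g:A\to V^*$ and $f:V\to A^*$. The map $g$ is a morphism of algebras exactly when \eqref{eq:star} holds, that is, when $K(f)\Delta=\gamma^*f$ as maps $V\to(TA)^*$. This equation implies that $f(V)$ is stable. It therefore holds exactly when $f$ lands in $A^\dagger$ and is a morphism of coalgebras. The bijection is natural in $V$, so by Yoneda's lemma it makes $(-)^\dagger$ a subfunctor of $(-)^*$ and is natural in $A$.
\end{proof}

\begin{lemma}\label{lem:complete}
The dual of a curved $\CC$-coalgebra $D$ is complete.
\end{lemma}

\begin{proof}
For $y\in D$, the finite sum $\Delta y$ only involves elements of some $\mathscr{R}_\omega\CC$, so $\mathrm{W}_\omega D^*$ vanishes on $y$. Hence $\bigcap_\omega\mathrm{W}_\omega D^*=0$. Next, represent an element of the limit by a sequence $(a_\omega)$ with $a_{\omega+1}-a_\omega=\gamma(x_\omega)$, where $x_\omega$ vanishes on $\mathscr{R}_\omega\CC$. The sum $t_N=\sum_{\omega\geq N}x_\omega$ is finite on each element of $\CC$, and it vanishes on $\mathscr{R}_N\CC$. Thus $a=a_0+\gamma(t_0)$ satisfies $a-a_N=\gamma(t_N)\in\mathrm{W}_ND^*$ for all $N$.
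\end{proof}

Proposition \ref{prop:adjunction} and Lemma \ref{lem:complete} give the two vertical adjunctions of Theorem \ref{intro:1}. Since adjoints are unique, $(-)^\circ$ and $(-)^\vee$ are the Sweedler dual and the topological dual of \cite{RiL}.

\subsection{The algebraic duality square}\label{sub:square}

\begin{theorem}[Duality square]\label{thm:square}
For curved $\CC$-coalgebras $D$ and dg $\PP$-coalgebras $C$, there are natural isomorphisms
\[
(\Omega_\alpha D)^\circ\cong\widehat{\mathrm{B}}_\alpha(D^*)
\qquad\text{and}\qquad
\mathrm{B}_\alpha(C^*)\cong(\widehat\Omega_\alpha C)^\vee .
\]
\end{theorem}

\begin{proof}
Take any pairing of $C$ and $D$, with transposes $\lambda:C\to D^*$ and $\rho:D\to C^*$. For $c\in C$ and $y\in D$, the definition of $\partial$ and formula \eqref{eq:star} give
\begin{gather*}
\la(\partial\lambda)c,y\ra=-\la dc,y\ra-(-1)^{|c|}\la c,dy\ra=(-1)^{|c|}\la c,(\partial\rho)y\ra,\\
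\la\gamma\,\Sh(\alpha)(\lambda)\Delta c,y\ra=\la\Sh(\alpha)\Delta c,\Delta y\ra
=(-1)^{|c|}\la\Delta c,\Sc(\alpha)\Delta y\ra
=(-1)^{|c|}\la c,\gamma\,\Sc(\alpha)(\rho)\Delta y\ra .
\end{gather*}
Adding the two lines shows that $\lambda$ solves the equation in \eqref{eq:ctw} if and only if $\rho$ solves the equation in \eqref{eq:tw}. With Proposition \ref{prop:adjunction}, we obtain bijections
\[
\Hom\big(C,(\Omega_\alpha D)^\circ\big)\cong\Hom(\Omega_\alpha D,C^*)\cong\Hom(\widehat\Omega_\alpha C,D^*)\cong\Hom\big(C,\widehat{\mathrm{B}}_\alpha(D^*)\big),
\]
natural in $C$ and $D$. Yoneda's lemma gives the first isomorphism. It also gives the second, since the two middle sets are $\Hom(D,\mathrm{B}_\alpha(C^*))$ and $\Hom(D,(\widehat\Omega_\alpha C)^\vee)$.
\end{proof}

This completes the proof of Theorem \ref{intro:1}.

\subsection{Homotopical duality}
From now on $\PP$ is \emph{cofibrant}: morphisms out of $\PP$ lift along surjective quasi-isomorphisms of dg operads. Cofibrant dg $\PP$-algebras are defined by the same lifting property. Every dg $\PP$-algebra $B$ has a functorial resolution $QB\xrightarrow{\sim}B$ by a cofibrant one \cite{Hi}. We say that a complex has \emph{finite type} if its homology is degree-wise finite dimensional and bounded on at least one side. For such a complex $X$, the maps $X\to X^{**}$ and $(X^*)^{\otimes n}\to(X^{\otimes n})^*$ are quasi-isomorphisms, by the K\"unneth formula.

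We view $\PP$-algebra and $\PP$-coalgebra structures as morphisms from $\PP$ to the dg operads $\End_B(n)=\hom(B^{\otimes n},B)$ and $\Coend_C(n)=\hom(C,C^{\otimes n})$. In these terms, the structure of $C^*$ comes from the morphism of operads $\Coend_C\to\End_{C^*}$, $c\mapsto\bar c$, where $\bar c$ is the restriction of $c^*$ to $(C^*)^{\otimes n}$.

\begin{proposition}\label{prop:key}
If $B$ is a cofibrant dg $\PP$-algebra of finite type, the inclusion $\varepsilon:B^\circ\to B^*$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We show that $\varepsilon$ is a retract of a quasi-isomorphism. Write $f^t$ for the transpose of $f$. Put $C=B^\circ$ and $u=\varepsilon^t:B\to C^*$, which is a morphism of algebras.

\smallskip
\emph{A square of complexes.} Factor $\varepsilon$ as an injection of complexes $j:C\to C'$ followed by a quasi-isomorphism $e:C'\to B^*$. Then factor $(\id,e^t):B\to B\times_{C^*}C'^*$ as a quasi-isomorphism of complexes $i:B\to B'$ followed by a surjection $(p,q):B'\to B\times_{C^*}C'^*$. We get a commutative square
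\[
\begin{tikzcd}
B'\arrow[r,"q"]\arrow[d,"p"']&C'^*\arrow[d,"j^*"]\\
B\arrow[r,"u"]&C^*.
\end{tikzcd}
\]
Since $pi=\id$ and $i^*q^t=e$, the map $p$ is a surjective quasi-isomorphism and $q^t:C'\to B'^*$ is a quasi-isomorphism.

\smallskip
\emph{Lifting the structures.} Let $\mathcal{E}\subseteq\End_B\times\Coend_C$ be the dg suboperad of pairs $(b,c)$ with $ub=\bar c\,u^{\otimes n}$. The structures of $B$ and $C$ give a morphism $\PP\to\mathcal{E}$. Let $\mathcal{E}'\subseteq\mathcal{E}\times\End_{B'}\times\Coend_{C'}$ be the dg suboperad of those $(b,c,b',c')$ with
\[
pb'=b\,p^{\otimes n},\qquad c'j=j^{\otimes n}c,\qquad qb'=\bar c'\,q^{\otimes n}.
\]
We claim that $\mathcal{E}'\to\mathcal{E}$ is a surjective quasi-isomorphism.

Given $(b,c)$, choose $c'$ with $c'j=j^{\otimes n}c$, which is possible because $j$ is injective. The map $(b\,p^{\otimes n},\bar c'q^{\otimes n})$ lands in $B\times_{C^*}C'^*$, since
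\[
ub\,p^{\otimes n}=\bar c\,(up)^{\otimes n}=\bar c\,(j^*q)^{\otimes n}=j^*\bar c'q^{\otimes n}.
\]
It therefore lifts along $(p,q)$ to a linear map $b'$. This proves surjectivity. The kernel in arity $n$ is the kernel of
\[
\hom(B'^{\otimes n},\ker p)\oplus\hom(C'/C,C'^{\otimes n})\longrightarrow\hom\big(B'^{\otimes n},(C'/C)^*\big),\qquad(b',c')\mapsto qb'-\bar c'q^{\otimes n}.
\]
The first summand is acyclic. It surjects onto the target, because $(p,q)$ is onto and so $q(\ker p)=\ker j^*=(C'/C)^*$. The target is also $\hom(C'/C,(B'^{\otimes n})^*)$, and on the second summand the map is, up to sign, composition with
\[
C'^{\otimes n}\longrightarrow(B'^*)^{\otimes n}\longrightarrow(B'^{\otimes n})^*.
\]
This is a quasi-isomorphism, since $q^t$ is one and $B'$ has finite type. So we have the kernel of a surjective quasi-isomorphism, which is acyclic. The claim follows.

Now lift $\PP\to\mathcal{E}$ to $\mathcal{E}'$. Then $B'$ is an algebra, $C'$ is a coalgebra, and $p,q,j$ are morphisms.

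\smallskip
\emph{The retraction.} As $B$ is cofibrant, $p$ has a section $s$ which is a morphism of algebras. By Proposition \ref{prop:adjunction}, the morphism $qs:B\to C'^*$ has the form $(\varepsilon r)^t$ for some $r:C'\to B^\circ$. From $j^*qs=ups=u$ we get $rj=\id$, so $r$ is surjective on homology. The composite $\varepsilon r=s^*q^t$ is a quasi-isomorphism, so $r$ is injective on homology. Hence $r$ is a quasi-isomorphism, and so is $\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:finite}
The functors $C\mapsto C^*$ and $B\mapsto(QB)^\circ$ induce inverse equivalences of $\infty$-categories
\[
\mathsf{dg}~\PP\text{-}\mathsf{coalg}^{\mathsf{f.d},\mp}\,[\mathsf{Q.iso}^{-1}]\ \simeq\ \mathsf{dg}~\PP\text{-}\mathsf{alg}^{\mathsf{f.d},\pm}\,[\mathsf{Q.iso}^{-1}]^{\mathsf{op}},
\]
where the superscripts indicate finite type, with homology bounded on opposite sides.
\end{theorem}

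\begin{proof}
For $B$ of finite type, Proposition \ref{prop:key} gives $\mathrm{H}((QB)^\circ)\cong\mathrm{H}(B)^*$ naturally. So both functors map these subcategories to each other and preserve their quasi-isomorphisms. Proposition \ref{prop:adjunction} gives natural morphisms
\[
C\longrightarrow(Q(C^*))^\circ\qquad\text{and}\qquad B\xleftarrow{\ \sim\ }QB\longrightarrow((QB)^\circ)^*.
\]
The first, followed by $\varepsilon$, is the composite $C\to C^{**}\to(Q(C^*))^*$. The last is $QB\to(QB)^{**}$ followed by $\varepsilon^*$. Both are thus quasi-isomorphisms, and they become natural equivalences after localization.
\end{proof}

\begin{remark}[Model structures]
Linear duality preserves quasi-isomorphisms and turns injections into surjections. So the left side of the square is a Quillen adjunction for the model structures of \cite{Hi,LGL}. The morphisms above are its derived unit and counit. The theorem therefore also holds if one localizes first and then restricts to objects of finite type. The two categories on the right of the square carry the model structures transferred along the horizontal adjunctions, so $\widehat{\mathrm{B}}_\alpha$ detects fibrations and weak equivalences. By Theorem \ref{thm:square}, the composite $\widehat{\mathrm{B}}_\alpha\circ(-)^*$ is right Quillen. Hence the right side of the square is a Quillen adjunction too.
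\end{remark}

\section{Absolute Lie theory}

This section proves Theorem \ref{intro:3} and is independent of the previous one. All differentials are zero, all maps have degree zero, and associative algebras are non-unital.

\subsection{Absolute algebras as filtered algebras}
Filtrations have the form $V=F^1V\supseteq F^2V\supseteq\cdots$, and $V$ is \emph{complete} if $V=\lim V/F^nV$. In that case a choice of complements identifies $V$ with $\prod_n\gr^nV$. A multilinear map has \emph{order $\geq n$} if it sends $F^{p_1}\times\dots\times F^{p_k}$ into $F^{p_1+\dots+p_k+n}$. It is \emph{filtered} if it has order $\geq0$. An endomorphism $g$ is \emph{unipotent} if $g-\id$ has order $\geq1$. A series of maps into a complete space converges when the orders of its terms tend to infinity.

Absolute Lie and absolute associative algebras are algebras over the cooperads $\mathcal{L}ie^*$ and $\mathcal{A}ss^*$. Their structural map $\gamma$ is defined on series $\sum_{k\geq1}x_k$, where $x_k$ is a finite sum of formal $k$-fold brackets or products. The canonical filtration $F^n=\mathrm{W}_{n-1}$ is the image of the series $\sum_{k\geq n}x_k$.

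\begin{lemma}\label{lem:filtered}
Complete graded absolute Lie (resp. associative) algebras are the same as complete filtered Lie (resp. associative) algebras $A$ such that $\gr^1A$ generates $\gr A$. Their morphisms are the filtered homomorphisms.
\end{lemma}

\begin{proof}
In an absolute algebra, associativity of $\gamma$ gives $\gamma(x)\gamma(y)=\gamma(xy)$, so the product is filtered. By definition, $\gamma(\sum_kx_k)\equiv\sum_{k<n}\gamma(x_k)$ modulo $F^n$. So $\gr^1$ generates, and in the complete case $\gamma$ is the sum of a convergent series.

Conversely, define $\gamma$ by summing series. The axioms hold because they hold in every nilpotent quotient $A/F^nA$. Since $\gr^1$ generates, successive approximation writes any element of $F^nA$ as $\gamma(\sum_{k\geq n}x_k)$. Thus $F$ is the canonical filtration. Finally, a map commuting with $\gamma$ is filtered, and a filtered homomorphism commutes with convergent sums.
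\end{proof}

Let $V$ be a complete filtered space with a filtered Lie bracket $b$. Filter the non-unital enveloping algebra $U(V,b)$ by placing $F^{p_1}V\cdots F^{p_k}V$ in $F^{p_1+\dots+p_k}$, and let $\widehat U(V,b)$ be its completion. Filter $\bigoplus_{k\geq1}\mathrm{Sym}^kV$ in the same way, and let $E=E(V)$ be its completion. It contains $V$, and the projection $\pi:E\to V$ is filtered.

If $\g=(V,b)$ is a complete absolute Lie algebra, then $\gr\widehat U(V,b)$ is generated by $\gr^1\g$. A morphism of absolute Lie algebras from $\g$ to a complete absolute associative algebra $A$ is a filtered Lie homomorphism, as in the proof above. It extends uniquely to a filtered homomorphism $\widehat U(V,b)\to A$. So $\widehat U(V,b)$ has the universal property that defines the enveloping absolute algebra $\Uh(\g)$.

\begin{lemma}\label{lem:pbw}
Symmetrization identifies $\widehat U(V,b)$ with $E$ as a filtered space, naturally in $(V,b)$. The resulting product $m_b$ on $E$ has the following properties.
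\begin{enumerate}
\item If $b'-b$ has order $\geq n$, then so does $m_{b'}-m_b$.
\item Its commutator restricts to $b$ on $V$, and $\pi[a,y]=b(\pi a,y)$ for $a\in E$ and $y\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Poincar\'e--Birkhoff--Witt theorem \cite[Appendix B]{Qu} says that the symmetrization map $\sigma:\bigoplus_{k\geq1}\mathrm{Sym}^kV\to U(V,b)$ is bijective. A product $x_1\cdots x_k$ differs from its symmetrization by a combination of shorter products, in which two of the letters have been replaced by their bracket. By induction, $\sigma^{-1}(x_1\cdots x_k)$ is a finite combination of symmetric products of iterated brackets. Each term uses every letter once, and the coefficients do not depend on $b$. Hence $\sigma^{-1}$ is filtered, as is $\sigma$. Replacing $b$ by $b'$ in this formula, one bracket at a time, proves (1). The operator $[-,y]$ is a derivation preserving $V$, so it preserves each $\sigma(\mathrm{Sym}^kV)$. This proves (2).
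\end{proof}

\subsection{The isomorphism theorem}
An automorphism $g$ acts on bilinear operations by $g\cdot m=g\,m\,(g^{-1}\otimes g^{-1})$.

\begin{proposition}\label{prop:log}
Let $b$ and $b'$ be filtered Lie brackets on a complete filtered space $V$. If $m_{b'}=\psi\cdot m_b$ for a unipotent automorphism $\psi$ of $E$, then $b=g\cdot b'$ for a unipotent automorphism $g$ of $V$.
\end{proposition}

\begin{proof}
We first normalize $\psi$. For a unipotent automorphism $g$ of $V$, put $\ell(g)=\pi\log(E(g)\psi)|_V$, which has order $\geq1$. If $g'-g$ has order $\geq n$, then so does $E(g')-E(g)$. The series of the logarithm then gives
\[
\log(E(g')\psi)-\log(E(g)\psi)\equiv E(g')-E(g),\qquad\text{hence}\qquad\ell(g')-\ell(g)\equiv g'-g,
\]
modulo order $\geq n+1$. Thus $g\mapsto g-\ell(g)$ is a contraction, and its fixed point satisfies $\ell(g)=0$. Replace $\psi$ by $E(g)\psi$ and $b'$ by $g\cdot b'$. Then $X=\log\psi$ satisfies $\pi X|_V=0$, and it remains to prove that $b'=b$.

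Suppose that $b'-b$ has order $\geq n$, which is true for $n=0$. By Lemma \ref{lem:pbw}(1), so does $m_{b'}-m_b$. On filtered bilinear operations, $\psi$ acts as $\Psi=\exp L$, where
\[
Lm=Xm-m(X\otimes\id)-m(\id\otimes X).
\]
The operator $\Psi-\id$ raises the order, and it sends $m_b$ to $m_{b'}-m_b$. Therefore
\[
Lm_b=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}(\Psi-\id)^{k-1}(m_{b'}-m_b)\equiv m_{b'}-m_b
\]
modulo order $\geq n+1$. Antisymmetrize this congruence, evaluate it on $x,y\in V$ and apply $\pi$. By Lemma \ref{lem:pbw}(2), the right side gives $(b'-b)(x,y)$ and the left side gives
\[
\pi\big(X[x,y]-[Xx,y]-[x,Xy]\big)=\pi X\,b(x,y)-b(\pi Xx,y)-b(x,\pi Xy)=0 .
\]
So $b'-b$ has order $\geq n+1$. By induction, $b'=b$.
\end{proof}

\begin{theorem}\label{thm:lie}
For complete graded absolute Lie algebras $\g$ and $\h$, we have $\g\cong\h$ if and only if $\Uh(\g)\cong\Uh(\h)$.
\end{theorem}

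\begin{proof}
One direction is functoriality. For the other, let $\psi:\Uh(\g)\to\Uh(\h)$ be an isomorphism; it and its inverse are filtered. The map $\gr\g\to\gr\Uh(\g)$ is injective, since $\gr\pi$ retracts it, and it is bijective on $\gr^1$. So $\gr\g$ is the Lie subalgebra generated by $\gr^1\Uh(\g)$, and likewise for $\h$. Hence $\gr\psi$ restricts to an isomorphism of Lie algebras $\gr\g\to\gr\h$.

Lift it to an isomorphism of complete filtered spaces. This lets us write $\g=(V,b)$ and $\h=(V,b')$, with $b'-b$ of order $\geq1$. By Lemma \ref{lem:pbw}(1), $m_b$ and $m_{b'}$ induce the same product on $\gr E$. Now $\gr\psi$ is an automorphism of this algebra which fixes the generating subspace $\gr^1E$, so $\psi$ is unipotent. Proposition \ref{prop:log} gives an isomorphism of filtered Lie algebras between $\g$ and $\h$. By Lemma \ref{lem:filtered}, it is an isomorphism of absolute Lie algebras.
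\end{proof}

\end{document}
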